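\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ATL}{\ensuremath{\mathsf{ATL}}}
\newcommand{\ATLp}{\ensuremath{\mathsf{ATL}^{+}}}
\newcommand{\ATLs}{\ensuremath{\mathsf{ATL}^{*}}}
\newcommand{\CTLp}{\ensuremath{\mathsf{CTL}^{+}}}
\newcommand{\agents}{\mathbb{A}}
\newcommand{\can}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\co}[1]{[\![#1]\!]}
\newcommand{\X}{{\bigcirc}}
\newcommand{\U}{\,\mathcal{U}\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\sub}{\mathit{sub}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\Real}{\mathit{Real}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
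\newtheorem{remark}[theorem]{Remark}

\title{A Two-Rule Tableau for Constructive Satisfiability Testing and Model Synthesis in \ATLp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cerrito, David and Goranko that a tableau method decides satisfiability in \ATLp, and synthesises models, in the optimal time 2EXPTIME. Our tableau has one construction rule and one elimination rule, and the model is the final tableau equipped with a cyclic counter. The proof needs no witness trees, Hintikka structures or automata, and no translation into another logic. It also gives the EXPTIME bound for formulae of bounded Boolean depth.
\end{abstract}

\noindent keywords: alternating-time temporal logic, ATL+, formula progression, model synthesis, satisfiability, tableaux

\section{Introduction}

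Alternating-time temporal logics \cite{AHK02} describe what coalitions of agents can enforce in a concurrent game. In \ATL{} the objective of a coalition has a single temporal operator, and in \ATLs{} it is an arbitrary linear-time formula. The logic \ATLp{} lies between them: its objectives are Boolean combinations of those of \ATL. Satisfiability is EXPTIME-complete for \ATL{} \cite{vD03,WLWW06}. For \ATLp{} it is 2EXPTIME-hard, because it is so for the one-agent case \CTLp{} \cite{JL03}. Schewe's automata-based procedure for \ATLs{} \cite{Sch08} gives a matching upper bound.

Cerrito, David and Goranko \cite{CDG15}, building on the \ATL{} tableau of \cite{GS09}, obtained this bound by a sound and complete tableau method that also constructs a model. They split every strategic formula into a disjunction of $\gamma$-components and follow the descendants of potential eventualities through realization witness trees. They then assemble a Hintikka structure from a grid of such trees and convert it into a model. David \cite{Dav15} extended the method to \ATLs, in 3EXPTIME. A further route is to rewrite the input, at exponential cost, into \ATL{} with a release operator (see \cite{HRS02,LMO08}) or into the alternation-free alternating-time $\mu$-calculus. That route needs both the translation and the correctness proof of a procedure for the target logic, such as those in \cite{WLWW06,GS09,HSE16}.

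\medskip
This paper proves the theorem of \cite{CDG15} by means of a smaller calculus. The tableau is built incrementally from the input formula. It is open exactly when the formula is satisfiable, and it then yields a finite model. The running time is doubly exponential, with the set of agents as part of the input, and singly exponential for bounded Boolean depth. Two observations shorten the proof.
\begin{enumerate}
\item Once the current label is fixed, a strategic formula has exactly one continuation, obtained by updating its objective underneath the quantifier. So the quantifier never has to be distributed over a disjunction.
\item Along a play, this update changes a formula only finitely often. So every change can be counted as progress, and it is enough to prevent each \emph{fixed} formula from being postponed for ever. Descendants need not be followed, and one counter suffices to build the model.
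\end{enumerate}

The individual tools are known, and our contribution is the way they are combined. The update is formula progression \cite{BK00}. Recording which temporal subformulae are settled, with default values for the others, is used for \ATLp{} model checking in \cite{GKR17}; it amounts to a deterministic weak automaton for an obligation property (see \cite{DL26}). Our construction rule is a variant of the voting game of \cite{vD03,GvD06,WLWW06,GS09}. Elimination by ranks goes back to \cite{Pra80,EH85}. Attending to one eventuality at a time is the idea behind the model construction of \cite{EH85} and the focus games of \cite{LS01}. The upper bounds below are proved without using any result of these papers or of \cite{CDG15}.

\medskip
Section~\ref{sec:prelim} fixes the logic, and Section~\ref{sec:prog} introduces progression. Section~\ref{sec:tab} defines the tableau. Soundness is proved in Section~\ref{sec:sound}, and completeness and the complexity bounds in Section~\ref{sec:compl}. Section~\ref{sec:concl} compares the methods.

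\section{Preliminaries}\label{sec:prelim}

\subsection{Concurrent game models, moves and strategies}\label{sec:cgm}

Let $\agents=\{1,\dots,k\}$, $k\ge1$, be the set of agents. A \emph{concurrent game model} (CGM) $\M$ has a non-empty set of states. At each state $s$ it specifies a set of true atomic propositions, a non-empty set of actions for each agent, and a state $\out(s,\sigma)$ for each \emph{profile} $\sigma$, that is, each choice of one action per agent. States and actions may be infinite in number. A \emph{play} is an infinite sequence $s_0s_1\dots$ in which each $s_{j+1}$ has the form $\out(s_j,\sigma)$. A \emph{history} is a non-empty finite prefix of a play.

For $A\subseteq\agents$, an \emph{$A$-action} at $s$ chooses an action for each agent of $A$. An \emph{$A$-co-action} is a function from $A$-actions to $(\agents\setminus A)$-actions. The following terminology treats the two strategic quantifiers together.

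\begin{definition}
Let $Q$ be $\can{A}$ or $\co{A}$. A \emph{$Q$-move} at $s$ is a set of profiles at $s$, of the following form.
\begin{itemize}
\item For $Q=\can A$: all profiles that extend one fixed $A$-action. The \emph{team} of $Q$ is $A$.
\item For $Q=\co A$: all profiles $(\alpha,f(\alpha))$, where $\alpha$ ranges over the $A$-actions and $f$ is one fixed $A$-co-action. The \emph{team} of $Q$ is $\agents\setminus A$.
\end{itemize}
A \emph{$Q$-strategy from $s$} is a function $F$ assigning to each history that starts at $s$ a $Q$-move at its last state. A play $s_0s_1\dots$ with $s_0=s$ \emph{follows} $F$ if, for every $j$, $s_{j+1}=\out(s_j,\sigma)$ for some $\sigma\in F(s_0\dots s_j)$.
\end{definition}

These are the usual perfect-recall strategies and co-strategies. The quantifiers $\co\agents$ and $\can\emptyset$ both have a single move, the set of all profiles. We always write the latter for the former, so the team of $\co A$ is never empty.

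\subsection{The logic \ATLp}

As in \cite{CDG15}, formulae are in negation normal form. State formulae $\varphi$ and path formulae $\Phi$ are given by
\begin{align*}
\varphi&::=p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid Q\Phi,\\
\Phi&::=\one\mid\zero\mid\varphi\mid\X\varphi\mid\Box\varphi\mid\varphi\U\varphi\mid\Phi\wedge\Phi\mid\Phi\vee\Phi .
\end{align*}
We have added the constants $\one$ (true) and $\zero$ (false), and $\Diamond\varphi$ abbreviates $(p\vee\neg p)\U\varphi$. Path formulae of the first six forms are \emph{atoms}, and the state formulae shown in them are their \emph{arguments}. We regard a path formula as a fixed $\wedge,\vee$-tree with atoms at its leaves. A state formula at a leaf is one atom, whatever its main connective, and in the input the leaves are taken as large as possible. The number of leaves is the \emph{width}. A formula $Q\Phi$ is called a \emph{goal}, with \emph{objective} $\Phi$.

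A \emph{valuation} is a set of state formulae. A sequence of valuations $V_0V_1\dots$ satisfies
\begin{itemize}
\item $\varphi$ iff $\varphi\in V_0$, and $\X\varphi$ iff $\varphi\in V_1$;
\item $\Box\varphi$ iff $\varphi\in V_j$ for all $j$;
\item $\varphi\U\psi$ iff, for some $j$, $\psi\in V_j$ and $\varphi\in V_i$ for all $i<j$.
\end{itemize}
Constants and Boolean connectives have their usual meaning. Satisfaction of $\Phi$ is \emph{monotone}: it depends only on which arguments of its atoms lie in each $V_j$, and it persists when more of them do.

Truth at a state, $\M,s\models\varphi$, is defined by induction, with the usual clauses for literals, $\wedge$ and $\vee$. A state stands for the valuation of all formulae true at it, so a play is a sequence of valuations. Then $\M,s\models Q\Phi$ iff there is a $Q$-strategy from $s$ such that every play following it satisfies $\Phi$. Such a strategy \emph{witnesses} $Q\Phi$ at $s$.

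The \emph{constructive satisfiability problem} has as input $\agents$ and a state formula $\eta$. It asks for a CGM over $\agents$ and a state at which $\eta$ is true, or for the answer that there are none. We write $n=|\eta|+k$, and $w\le n$ for the largest width of an objective in $\eta$.

\begin{remark}
Tight and loose satisfiability \cite{WLWW06,CDG15} are the instances in which $\agents$ consists of the agents named in $\eta$, without or with one more. Also, $\co A\Phi$ is often defined as $\neg\can A\neg\Phi$. The two definitions agree because turn-based two-player games of perfect information with Borel winning sets are determined \cite{Mar75}. We do not use this fact.
\end{remark}

\section{Progression and closure of \ATLp{} formulae}\label{sec:prog}

\subsection{Progression of goals}

\begin{definition}
For a valuation $V$, the \emph{progression} $\Phi^V$ is obtained from $\Phi$ by keeping the tree and the constants and replacing the other atoms as follows:
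\begin{align*}
\X\varphi&\ \mapsto\ \varphi;\\
\varphi&\ \mapsto\ \one\text{ if }\varphi\in V,\text{ and }\zero\text{ otherwise};\\
\Box\varphi&\ \mapsto\ \Box\varphi\text{ if }\varphi\in V,\text{ and }\zero\text{ otherwise};\\
\varphi\U\psi&\ \mapsto\ \one\text{ if }\psi\in V,\ \ \varphi\U\psi\text{ if }\psi\notin V\text{ and }\varphi\in V,\text{ and }\zero\text{ otherwise}.
\end{align*}
For a goal $g=Q\Phi$ put $g^V=Q\,\Phi^V$. We call $g$ an \emph{eventuality} if $\Phi$ evaluates to false when the atoms $\one$ and $\Box\varphi$ are read as true and all other atoms as false.
\end{definition}

\begin{lemma}\label{lem:prog}
Let $V_0V_1\dots$ be valuations, and let $\xi_0=Q\Phi$ and $\xi_{j+1}=\xi_j^{V_j}$.
\begin{enumerate}
\item $V_0V_1\dots$ satisfies $\Phi$ iff $V_1V_2\dots$ satisfies $\Phi^{V_0}$.
\item The sequence $\xi_0,\xi_1,\dots$ is eventually constant, and $V_0V_1\dots$ satisfies $\Phi$ iff its final value is not an eventuality.
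\end{enumerate}
\end{lemma}

\begin{proof}
The tree does not change, so it suffices to consider one atom. Item~1 is immediate from the semantics. For item~2, observe that each leaf changes at most twice. The atoms $\varphi$ and $\X\varphi$ end as their truth values. The atom $\Box\varphi$ stays for ever if it is true, and otherwise ends as $\zero$. The atom $\varphi\U\psi$ ends as $\one$ if it is true, and otherwise stays for ever or ends as $\zero$. Thus an atom is true iff its final value is $\one$ or a $\Box$-atom.
\end{proof}

\begin{corollary}\label{cor:shift}
Let $F$ witness $g$ at $s$, and let $s'=\out(s,\tau)$ with $\tau\in F(s)$. Then the strategy $\pi\mapsto F(s\pi)$ witnesses $g^s$ at $s'$.
\end{corollary}

\begin{proof}
If a play $\lambda$ from $s'$ follows this strategy, then $s\lambda$ follows $F$. Apply Lemma~\ref{lem:prog}(1).
\end{proof}

\begin{example}\label{ex:one}
The running example of \cite{CDG15} is $\theta=g\wedge h$, with two agents, where $g=\can1(p\U q\vee\Box q)$ and $h=\can2(\Diamond p\wedge\Box\neg q)$. At a state where $p$ is true and $q$ is false, these goals progress to
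\[g'=\can1(p\U q\vee\zero)\qquad\text{and}\qquad h'=\can2(\one\wedge\Box\neg q).\]
Here $h$ and $g'$ are eventualities, while $g$ and $h'$ are not.
\end{example}

Call atomic propositions and goals \emph{basic}. For a set $\Gamma$ of state formulae, let $\sub(\Gamma)$ be the set of basic subformulae, proper or not, of its members. The \emph{closure} $\cl(\eta)$ is the least set that includes $\sub(\{\eta\})$ and contains $g^V$ for each of its goals $g$ and each valuation $V$. Progression creates no new arguments, so $\cl(\eta)$ is closed under $\sub$. Each leaf takes at most four values under repeated progression, so
\begin{equation}\label{eq:cl}
|\cl(\eta)|\le n\,4^{w}.
\end{equation}

\subsection{Expansions of sets of formulae}

A \emph{label} is any finite set $\Delta$ of basic formulae. Every state formula $\varphi$ is a Boolean combination of basic formulae. Write $\Delta\Vdash\varphi$ if this combination is true when the members of $\Delta$ are read as true and all other basic formulae as false. The label $\Delta$ stands for the valuation $\{\varphi\mid\Delta\Vdash\varphi\}$.

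\begin{definition}
An \emph{expansion} of a finite set $\Gamma$ of state formulae is a label $\Delta\subseteq\sub(\Gamma)$ such that $\Delta\Vdash\varphi$ for all $\varphi\in\Gamma$. A label $\Delta$ is \emph{exact at} a state $s$ if it consists of precisely those members of $\sub(\Delta)$ that are true at $s$.
\end{definition}

In particular, every expansion of a set of goals includes that set.

\begin{lemma}\label{lem:exact}
\begin{enumerate}
\item If all members of $\Gamma$ are true at $s$, some expansion of $\Gamma$ is exact at $s$.
\item If $\Delta$ is exact at $s$, then every goal $g\in\Delta$ is true at $s$, and $g^\Delta=g^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Delta$ consist of the members of $\sub(\Gamma)$ that are true at $s$. It is an expansion of $\Gamma$, and it is exact because $\Delta\subseteq\sub(\Delta)\subseteq\sub(\Gamma)$.

(2) The arguments of the atoms of $g$ are Boolean combinations of members of $\sub(\Delta)$, on which $\Delta$ and $s$ agree.
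\end{proof}

\section{Tableau-based decision procedure for \ATLp}\label{sec:tab}

The tableau is a graph whose nodes are labels. It is first constructed and then pruned.

\subsection{Construction phase}

The \emph{initial nodes} are the expansions of $\{\eta\}$. The following rule is applied once to every node.

\medskip\noindent\textbf{Rule (Next).}
Let $h_1,\dots,h_r$ be the goals in $\Delta$, where $r\ge0$. An action of an agent at $\Delta$ is a pair consisting of a \emph{vote} and a \emph{number}, both in $\{0,\dots,r\}$. A profile $\sigma$ \emph{supports} $h_j=Q\Phi$ if
\begin{itemize}
\item every agent in the team of $Q$ votes $j$, and
\item in case $Q$ has the form $\co A$, the numbers of all agents add up to $j$ modulo $r+1$.
\end{itemize}
For each $\sigma$, the \emph{$\sigma$-successors} of $\Delta$ are the expansions of
\[\Gamma(\Delta,\sigma)=\{h^\Delta\mid h\in\Delta\text{ and }\sigma\text{ supports }h\}.\]
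Add those that are not yet nodes.

\medskip
Moves at $\Delta$ are defined from these actions as in Section~\ref{sec:cgm}. The next lemma contains all that we need to know about coalitions.

\begin{lemma}\label{lem:vote}
Let $\Delta$ be a node.
\begin{enumerate}
\item For each goal $Q\Phi\in\Delta$ there is a $Q$-move at $\Delta$ all of whose profiles support it.
\item Let $\sigma$ be a profile at $\Delta$ and $s$ a state of a CGM. For each goal $Q\Phi$ supported by $\sigma$, choose a $Q$-move at $s$. Then some profile at $s$ belongs to all the chosen moves.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the goal be $h_j$, and let its team vote $j$. If $Q=\co A$, the team is non-empty and chooses in response to the $A$-action, so one of its members can make the sum equal to $j$ modulo $r+1$.

(2) Each agent casts one vote, so the supported goals have pairwise disjoint teams. At most one of them has the form $\co B\Psi$, because the sum determines its index. If there is none, put $B=\agents$. The other supported goals have the form $\can A\Phi$, with pairwise disjoint sets $A\subseteq B$. Hence the $A$-actions defining their moves extend to a single $B$-action. If $B\ne\agents$, complete it by the co-action defining the move for $\co B\Psi$.
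\end{proof}

\subsection{Elimination phase. Eventualities}

\begin{definition}
A profile $\sigma$ at $\Delta$ \emph{postpones} a goal $g$ if $g$ is an eventuality in $\Delta$, $\sigma$ supports $g$, and $g^\Delta=g$.

Given a set $S$ of nodes and a goal $g$, let $R_0=\emptyset$. Let $R_{j+1}$ consist of the nodes $\Delta\in S$ such that, for every profile $\sigma$ at $\Delta$,
\begin{center}
$\Delta$ has a $\sigma$-successor in $S$, and has one in $R_j$ if $\sigma$ postpones $g$.
\end{center}
These sets increase with $j$. Their union is $\Real(S,g)$, and the least $j$ with $\Delta\in R_j$ is the \emph{$g$-rank} of $\Delta$.
\end{definition}

Let $G$ be the set of goals that belong to some node, together with $\can\emptyset\one$, so that $G\neq\emptyset$. Start with the set $S$ of all nodes, and apply the following rule as long as possible.

\medskip\noindent\textbf{Rule (ER).}
If $\Real(S,g)\ne S$ for some $g\in G$, replace $S$ by $\Real(S,g)$.

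\medskip
The resulting set is the \emph{final tableau}. It is \emph{open} if it contains an initial node, and the procedure declares $\eta$ satisfiable exactly in this case.

\begin{example}
We continue Example~\ref{ex:one}. At the initial node $\{p,g,h\}$, a profile supporting both goals has the four successors $\{g',h'\}\cup P$, with $P\subseteq\{p,q\}$. At each of these, consider a profile supporting both $g'$ and $h'$.

If $q\in P$, all its successors contain $\can2(\one\wedge\zero)$. If $P=\emptyset$, they all contain $\can1(\zero\vee\zero)$. These two eventualities never change, so a node containing one of them has no rank for it and is removed. Three of the four nodes then go for lack of a successor. At the fourth, $\{p,g',h'\}$, the profile postpones $g'$, and its only remaining successor is the node itself. So this node has no $g'$-rank and is removed, and $\{p,g,h\}$ follows. The other initial nodes are removed similarly, and $\theta$ is declared unsatisfiable.
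\end{example}

\section{Termination and soundness}\label{sec:sound}

Both phases terminate, since every node is a subset of $\cl(\eta)$ and every application of (ER) removes a node.

\begin{theorem}[Soundness]\label{thm:sound}
If $\eta$ is satisfiable, then the final tableau is open.
\end{theorem}

We first show that a model can imitate any single step of the tableau.

\begin{lemma}\label{lem:step}
Let a node $\Delta$ be exact at $s$, and let $\sigma$ be a profile at $\Delta$. Then there is a profile $\tau$ at $s$ such that some $\sigma$-successor of $\Delta$ is exact at $\out(s,\tau)$. If $\sigma$ supports $g$ and $F$ witnesses $g$ at $s$, we can take $\tau\in F(s)$.
\end{lemma}

\begin{proof}
Each goal $h$ supported by $\sigma$ is true at $s$. Choose a witness $F_h$ for it, with $F_g=F$ if $g$ and $F$ are given. By Lemma~\ref{lem:vote}(2), some $\tau$ belongs to all the moves $F_h(s)$. By Corollary~\ref{cor:shift} and Lemma~\ref{lem:exact}(2), each $h^\Delta=h^s$ is true at $\out(s,\tau)$. Apply Lemma~\ref{lem:exact}(1) to $\Gamma(\Delta,\sigma)$.
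\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Fix a CGM in which $\eta$ is true at some state, and call a node \emph{exact} if it is exact at some state of this CGM. By Lemma~\ref{lem:exact}(1), some initial node is exact. So it suffices to show that if $S$ contains all exact nodes, then so does $R=\Real(S,g)$.

By Lemma~\ref{lem:step}, an exact node has a $\sigma$-successor in $S$ for every $\sigma$. Since the sets $R_j$ stabilise at $R$, it follows that
\begin{quote}
$(*)$ at every exact node outside $R$, some profile $\sigma$ postpones $g$ and has no $\sigma$-successor in $R$.
\end{quote}
Suppose that $\Delta_0\notin R$ is exact at $s_0$. By $(*)$, $g$ is an eventuality in $\Delta_0$, so some strategy $F$ witnesses it at $s_0$. We construct states $s_j$ and nodes $\Delta_j\notin R$ such that $\Delta_j$ is exact at $s_j$ and the strategy $F_j\colon\pi\mapsto F(s_0\dots s_{j-1}\pi)$ witnesses $g$ at $s_j$.

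Given $s_j$ and $\Delta_j$, take $\sigma$ from $(*)$. Then $\sigma$ supports $g$, and $g^{s_j}=g^{\Delta_j}=g$. Lemma~\ref{lem:step} gives a profile $\tau\in F_j(s_j)$ and a $\sigma$-successor $\Delta_{j+1}$ that is exact at $s_{j+1}=\out(s_j,\tau)$. By the choice of $\sigma$, $\Delta_{j+1}\notin R$. By Corollary~\ref{cor:shift}, $F_{j+1}$ witnesses $g$ at $s_{j+1}$.

The play $s_0s_1\dots$ follows $F$, and progression along it never changes the eventuality $g$. By Lemma~\ref{lem:prog}(2), the play does not satisfy the objective of $g$. This contradicts the choice of $F$.
\end{proof}

\section{Completeness, model synthesis and complexity}\label{sec:compl}

\subsection{Completeness and model synthesis}

\begin{theorem}[Completeness]\label{thm:compl}
If the final tableau $S$ is open, then $\eta$ is true at a state of a CGM with $|S|\cdot|G|$ states.
\end{theorem}

Write $G=\{g_0,\dots,g_{m-1}\}$. Since (ER) no longer applies, $S=\Real(S,g_i)$ for every $i$, and ranks now refer to this $S$. The states of the model $\M$ are the pairs $(\Delta,i)$ with $\Delta\in S$ and $i\in\mathbb Z/m\mathbb Z$. The propositions true at $(\Delta,i)$ are those in $\Delta$, and the actions are those of Rule (Next) at $\Delta$. For each profile $\sigma$, define $\out((\Delta,i),\sigma)$ as follows.
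\begin{itemize}
\item[(a)] If $\sigma$ postpones $g_i$, it is $(\Delta',i)$, where $\Delta'\in S$ is a $\sigma$-successor of $\Delta$ of smaller $g_i$-rank.
\item[(b)] Otherwise it is $(\Delta',i+1)$, where $\Delta'\in S$ is any $\sigma$-successor of $\Delta$.
\end{itemize}
The required successors exist because $\Delta\in\Real(S,g_i)$.

\begin{lemma}\label{lem:fair}
Let a play of $\M$ be produced by profiles $\sigma_0,\sigma_1,\dots$, and let $g\in G$. Then infinitely many $\sigma_j$ do not postpone $g$.
\end{lemma}

\begin{proof}
A step of type (a) keeps the counter $i$ and lowers the $g_i$-rank, so there are infinitely many steps of type (b). Each of them advances the counter by one. Hence, for every $i$, infinitely many of them are taken with counter $i$, and these do not postpone $g_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
We show, by induction on the state subformulae $\varphi$ of $\eta$, that
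\[\Delta\Vdash\varphi\quad\text{implies}\quad\M,(\Delta,i)\models\varphi\]
for all states $(\Delta,i)$. The theorem follows by taking an initial node $\Delta\in S$ and $\varphi=\eta$. Literals, $\wedge$ and $\vee$ are immediate, so let $\varphi=Q\Phi\in\Delta$.

Given a history $(\Delta_0,i_0)\dots(\Delta_j,i_j)$ that starts at $(\Delta,i)$, put $\xi_0=\varphi$ and $\xi_{l+1}=\xi_l^{\Delta_l}$. If $\xi_j\in\Delta_j$, let the strategy $F$ choose a $Q$-move all of whose profiles support $\xi_j$, as in Lemma~\ref{lem:vote}(1). Otherwise let it choose any $Q$-move.

Consider a play following $F$, produced by profiles $\sigma_j$ from the chosen moves. We have $\xi_0\in\Delta_0$. If $\xi_j\in\Delta_j$, then $\sigma_j$ supports $\xi_j$, and so $\xi_{j+1}\in\Gamma(\Delta_j,\sigma_j)\subseteq\Delta_{j+1}$. Thus $\xi_j\in\Delta_j$ and $\sigma_j$ supports $\xi_j$ for every $j$.

By Lemma~\ref{lem:prog}(2), the $\xi_j$ have a final value, and it belongs to $G$. If it were an eventuality, all but finitely many $\sigma_j$ would postpone it, contrary to Lemma~\ref{lem:fair}. So, by Lemma~\ref{lem:prog}(2) again, $\Delta_0\Delta_1\dots$ satisfies $\Phi$. The induction hypothesis applies to the arguments of the atoms of $\Phi$, so by monotonicity the play itself satisfies $\Phi$. Hence $F$ witnesses $\varphi$ at $(\Delta,i)$.
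\end{proof}

\subsection{Complexity}

\begin{theorem}\label{thm:time}
The procedure, including the construction of $\M$, runs in time $2^{O(n^2 4^w)}$. In particular, it solves the constructive satisfiability problem for \ATLp{} in \textup{2EXPTIME}.
\end{theorem}

\begin{proof}
Let $c=|\cl(\eta)|$. There are at most $2^c$ nodes, each with at most $(c+1)^{2k}$ profiles, and $|G|\le c+1$. Every member of $\cl(\eta)$ has size polynomial in $n$. Computing one set $\Real(S,g)$, with its ranks, takes at most $2^c+1$ passes over the graph, and (ER) is applied at most $2^c$ times. The model is read off from the final ranks. The total time is therefore polynomial in $n\,2^c(c+1)^{2k}$. Now use \eqref{eq:cl} and $k,w\le n$. Correctness is given by Theorems~\ref{thm:sound} and~\ref{thm:compl}.
\end{proof}

This is optimal, since satisfiability for \CTLp{} is 2EXPTIME-hard \cite{JL03}.

\begin{corollary}
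The procedure runs in \textup{EXPTIME} on every class of formulae with $w=O(\log n)$. This includes \ATL{} and the classes of bounded nested Boolean depth of \cite{CDG15}.
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem~\ref{thm:time}. In \ATL{} every objective has width $1$. If the $\wedge,\vee$-tree of every objective has depth at most $d$, then $w\le2^d$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

In comparison with \cite{CDG15}, Lemma~\ref{lem:prog} takes the place of the $\gamma$-decomposition and of descendant eventualities. One rule does the work of both elimination rules. The two transition clauses (a) and (b) replace the witness trees, the grid and the Hintikka structure. The game-based procedures for \CTLp{} \cite{FLL13} and for alternation-free $\mu$-calculi \cite{HSE16} track sets of formulae along a branch. Here the counter points to a single formula, which is enough because the progressions of every goal become constant.

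The gain is in the proof. We have not implemented the procedure, and on a particular input it may generate more nodes than that of \cite{CDG15}. The argument also does not extend as it stands to \ATLs. The truth of an objective such as $\Box\Diamond p$ is not determined by a final value of its progressions, so Lemma~\ref{lem:prog}(2) has no counterpart there.

\end{document}
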